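\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\begin{document}

\title{On axisymmetric steady Navier--Stokes flows near Landau solutions
of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Landau solution of the steady Navier--Stokes equations,
however large, is nondegenerate among axisymmetric flows. Consequently no
axisymmetric discretely self-similar solution bifurcates from the Landau
family, as Kwon and Tsai predicted from numerical evidence. We also show
that a nearly scale invariant axisymmetric flow approaches a Landau solution
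at a power rate, both at a point singularity and at infinity, and at infinity
we find the next term of the expansion. Such asymptotics were known for small
flows. The argument adapts the scheme used by Korevaar, Mazzeo, Pacard and
Schoen, and by Ratzkin, for isolated singularities in conformal geometry.
\end{abstract}

\section{Introduction}

We consider smooth solutions of the steady Navier--Stokes equations
\begin{equation}\label{ns}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0
\end{equation}
in $\R^3\setminus\{0\}$, in a punctured ball, or outside a ball. The
rescalings $u_\ell(x)=\ell u(\ell x)$ preserve \eqref{ns}, and they also
preserve the bound
\begin{equation}\label{bound}
|u(x)|\le M|x|^{-1}.
\end{equation}
Write $z=x_3$. A field is {\bf axisymmetric} if it commutes with the
rotations about the $z$-axis. Its component along $e_3\times x$ is the
{\bf swirl}, and we allow this to be nonzero.

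The basic examples are the {\bf Landau solutions} \cite{Lan}
\begin{equation}\label{landau}
U_a=\operatorname{curl}\left(\frac{2a\,e_3\times x}{|x|-az}\right),
\qquad -1<a<1 .
\end{equation}
They are homogeneous of degree $-1$ and describe the jet driven by a point
force $\beta(a)e_3$ at the origin, where (see \cite[\S 23]{LL})
\begin{equation}\label{beta}
\frac{\beta(a)}{16\pi}=\frac1a-\frac{\operatorname{artanh}a}{a^2}
+\frac{4a}{3(1-a^2)}
=\sum_{j=0}^\infty\left(\frac43-\frac1{2j+3}\right)a^{2j+1}.
\end{equation}
The series shows that $\beta'>0$ and that $\beta$ maps $(-1,1)$ onto $\R$.
Small $a$ is the Stokes regime, and $|a|\to1$ gives a thin jet of unbounded
Reynolds number.

\subsection{An aside on singular metrics in conformal geometry}

Our method comes from a different subject. Caffarelli, Gidas and Spruck
\cite{CGS} showed that a conformally flat metric of constant positive scalar
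curvature approaches a Delaunay metric at a nonremovable isolated
singularity. Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS} found the next
term, using the linear theory of \cite{MPU}, and Ratzkin \cite{Rat} carried
their argument over to the fourth order equation of constant $Q$-curvature.
See \cite{JLX,Kon} for recent work on related equations.

The argument of \cite{KMPS,Rat} has four steps. One slides the solution along
a cylinder and identifies the limits. A conserved integral selects the
parameter of the limit. The only Jacobi fields of slow growth are tangent to
the family of models, and this gives a rate of convergence. Finally, the next
indicial root comes from translations, and this gives the second term.

Axisymmetric solutions of \eqref{ns} fit this pattern. They are described by a
fourth order equation in $\R^5$ with leading term the bilaplacian, coupled to
a second order equation for the swirl. The Landau solutions replace the
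Delaunay metrics and the force replaces the Pohozaev invariant. What has been
missing is control of the indicial roots when $a$ is not small.

\subsection{Motivation for studying large Landau solutions}

\v{S}ver\'ak \cite{Sv} proved that every smooth solution on
$\R^3\setminus\{0\}$ which is homogeneous of degree $-1$ is a rotated Landau
solution; the axisymmetric case goes back to Tian and Xin \cite{TX}. He
conjectured that homogeneity can be replaced by \eqref{bound}. The analogous
Liouville theorem is known in dimensions at least four \cite{BGLWX}.

In dimension three there is a good theory for small $M$. Korolev and
\v{S}ver\'ak \cite{KS} showed that a small exterior flow is asymptotic to a
Landau solution, and Miura and Tsai \cite{MT} treated small point
singularities. The remainder at infinity was expected to be
$\mathcal O(|x|^{-2})$, and Jia and \v{S}ver\'ak \cite{JS} have recently
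confirmed this for small flows. These results need no symmetry, but they
perturb from the Stokes system.

For large $M$, the first place to look for a counterexample to the conjecture
is on a branch of solutions leaving the Landau family. Kwon and Tsai \cite{KT}
asked whether there is such a branch of axisymmetric, discretely self-similar
solutions, meaning that $u_\ell=u$ for some $\ell>1$. They proved that the
swirl does not contribute to a bifurcation. For the remaining fourth order
eigenvalue problem they gave numerical evidence that none occurs. The same
eigenvalue problem appears in formal and numerical work on submerged jets
\cite{GY,SH}. It is not self-adjoint, and its coefficients blow up as
$|a|\to1$. To our knowledge, no proof excluding the critical eigenvalues for
all $a$ has been given.

\subsection{Main results}

We begin with the linear statement.

\begin{thm}\label{nondeg_thm}
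Let $-1<a<1$ and let $v$ be a smooth axisymmetric solution of
$$-\Delta v+U_a\cdot\nabla v+v\cdot\nabla U_a+\nabla p=0,\qquad
\operatorname{div}v=0$$
in $\R^3\setminus\{0\}$ with $|v|\le C|x|^{-1}$. Then $v$ is a multiple of
$\partial_aU_a$.
\end{thm}

A solution of \eqref{ns} has a mass flux and a force,
\begin{equation}\label{fluxes}
\theta(u)=\frac1{4\pi}\int_{|x|=\rho}u\cdot n,\qquad
\mathcal F(u)=\int_{|x|=\rho}(u_3u+pe_3-\nabla u_3-\partial_zu)\cdot n ,
\end{equation}
which do not depend on $\rho$. We also need two fields of degree $-2$,
$$D_a=\partial_z\operatorname{curl}\left(\frac{2\,e_3\times x}{|x|-az}\right),
\qquad R_a=\frac{e_3\times x}{|x|\,(|x|-az)^2}.$$
Note that $aD_a=\partial_zU_a$. The following is our main theorem.

\begin{thm}\label{main_thm}
For every $M>0$ there is $\epsilon>0$ with the following property. Let $u$ be
a smooth axisymmetric solution of \eqref{ns} in a domain $\mathcal D$, with
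\begin{equation}\label{hyp}
|u|\le M|x|^{-1},\qquad |u+x\cdot\nabla u|\le\epsilon|x|^{-1},
\end{equation}
and define $a$ by $\beta(a)=\mathcal F(u)$.
\begin{enumerate}
\item[(a)] If $\mathcal D=\R^3\setminus\{0\}$ then $u=U_a$.
\item[(b)] If $\mathcal D=\{0<|x|<\rho_0\}$ then
$\nabla^j(u-U_a)=\mathcal O(|x|^{-\frac25-j})$ as $x\to0$, for each $j\ge0$.
In particular $u-U_a$ has finite Dirichlet integral near the origin.
\item[(c)] If $\mathcal D=\{|x|>\rho_0\}$ then there are $b_1,b_2\in\R$ such
that, as $|x|\to\infty$,
\begin{equation}\label{expansion}
u=U_a+b_1D_a+b_2R_a+\theta(u)\big(\kappa_a\log|x|\,D_a+S_a\big)
+\mathcal O(|x|^{-2-\delta}).
\end{equation}
The numbers $\delta>0$ and $\kappa_a$, and the field $S_a$, which is
homogeneous of degree $-2$, depend only on $a$.
\end{enumerate}
\end{thm}

\begin{rmk}
When the mass flux vanishes, (c) gives $u-U_a=\mathcal O(|x|^{-2})$ at every
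Reynolds number. If also $a\neq0$, then \eqref{expansion} says that
$$u(x)=U_a(x-z_0e_3)+b_2R_a(x)+\mathcal O(|x|^{-2-\delta})$$
for some $z_0$, so the flow is a translated Landau jet with a weak swirl. By
Proposition \ref{sharp_prop}, all values of $a,b_1,b_2,\theta$ occur. Terms of
the types in \eqref{expansion} are familiar from formal expansions of jets;
see \cite{GY}.
\end{rmk}

The first corollary answers the question of Kwon and Tsai.

\begin{cor}\label{bifur_cor}
For each $a\in(-1,1)$ there is $\epsilon'>0$ such that every smooth
axisymmetric solution on $\R^3\setminus\{0\}$ with
$|u-U_a|\le\epsilon'|x|^{-1}$ is a Landau solution. In particular, no
axisymmetric discretely self-similar solutions bifurcate from the Landau
family, whatever their scaling factors.
\end{cor}

\begin{proof}
Take $\epsilon'\le1$ and $M=1+\sup|x||U_a|$. Lemma \ref{apriori_lemma} bounds
$|x|^3|\nabla^2(u-U_a)|$, so interpolation gives
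$|x|^2|\nabla(u-U_a)|\le C\sqrt{\epsilon'}$. Since $U_a+x\cdot\nabla U_a=0$,
hypothesis \eqref{hyp} holds when $\epsilon'$ is small.
\end{proof}

The second corollary has no smallness hypothesis of any kind.

\begin{cor}
Let $u$ be a smooth axisymmetric solution satisfying \eqref{bound} in a
punctured ball, respectively outside a ball. Either conclusion (b),
respectively (c), holds, or some rescalings of $u$ converge to an axisymmetric
solution on $\R^3\setminus\{0\}$ which satisfies \eqref{bound}, has no swirl,
and is not a Landau solution.
\end{cor}

\begin{proof}
Suppose \eqref{hyp} fails in every neighborhood of the origin, respectively of
infinity. Rescale so that the points of failure lie on the unit sphere. By
Lemma \ref{apriori_lemma} a subsequence converges to a solution $\bar u$ on
$\R^3\setminus\{0\}$ which satisfies \eqref{bound} and is not homogeneous.

Let $r$ be the distance to the axis. The scale invariant function
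$\Gamma=\bar u\cdot(e_3\times x)$ satisfies
$\Delta\Gamma-\frac2r\partial_r\Gamma-\bar u\cdot\nabla\Gamma=0$ and
$|\Gamma|\le Mr/|x|$. If $\sup|\Gamma|>0$, then in a limit of rescalings of
$\bar u$ the supremum is attained, necessarily off the axis. The strong
maximum principle makes $\Gamma$ a nonzero constant in this limit, which
contradicts $|\Gamma|\le Mr/|x|$.
\end{proof}

\begin{rmk}
We do not prove \v{S}ver\'ak's conjecture, even for axisymmetric flows:
solutions far from the Landau family are not excluded. We also say nothing
about perturbations which are not axisymmetric. The exponent in (b) is
independent of $a$, but we do not expect it to be optimal.
\end{rmk}

Unlike \cite{KS,MT,JS}, we never treat $U_a$ as a perturbation. The new
ingredient is a pair of explicit changes of unknown, each of which turns the
fourth order eigenvalue problem into two Schr\"odinger equations coupled only
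through terms of order zero. One system has a positive energy identity at the
decay rate $|x|^{-1}$, and the other has one at the rate $|x|^{-2}$. As $a$
varies, no indicial root can enter the strip between these two rates, and at
$a=0$ the strip is empty.

In Section \ref{prelim_sec} we rewrite \eqref{ns} on a cylinder. Section
\ref{lin_sec} locates the indicial roots and proves Theorem \ref{nondeg_thm}.
Section \ref{simple_sec} contains the slide-back argument and parts (a) and
(b) of Theorem \ref{main_thm}, and Section \ref{refined_sec} proves part (c).

\section{Preliminaries}\label{prelim_sec}

\subsection{The equations on the cylinder}

Let $u$ be an axisymmetric solution on a spherical shell, and put $\rho=|x|$
and $\theta=\theta(u)$. The field $u-\theta x/\rho^3$ has no flux, so its
Stokes stream function can be chosen to vanish on both halves of the axis.
Calling this function $r^2\phi$, we have
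\begin{equation}\label{rep}
u=\theta\frac{x}{\rho^3}+\operatorname{curl}(\phi\,e_3\times x)
+\zeta\,e_3\times x .
\end{equation}
Let $\Omega=(\partial_zu^r-\partial_ru^z)/r$. We regard $\phi,\Omega,\zeta$ as
$O(4)$-invariant functions on a shell in $\R^5$, whose Laplacian is
$\Delta_5=\partial_r^2+\frac3r\partial_r+\partial_z^2$. These functions are
smooth, and \eqref{ns} is equivalent to the standard system (see \cite{HL,LW})
\begin{equation}\label{five}
-\Delta_5\phi=\Omega,\qquad
\Delta_5\Omega=u\cdot\nabla\Omega-\partial_z(\zeta^2),\qquad
\Delta_5\zeta=u\cdot\nabla\zeta+\frac{2u^r}{r}\zeta .
\end{equation}

We use the coordinates $t=\log\rho$ and $c=z/\rho$, and write $s^2=1-c^2$. A
prime denotes $\partial_c$. From now on
$$\Delta=s^2\partial_c^2-4c\,\partial_c$$
is the Laplacian of $\Ss^4$ on zonal functions, that is, functions of $c$. All
our function spaces consist of zonal functions, and
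$\langle f,g\rangle=\int_{-1}^1f\bar g\,s^2dc$. Set
$$V=(F,G,K)=(\rho\phi,\ \rho^3\Omega,\ \rho^2\zeta),\qquad
P=x\cdot u=\theta e^{-t}-(s^2F)' .$$
Then $\rho^2u\cdot\nabla=P\partial_t+s^2(F+F_t)\partial_c$ and
$\rho^2u^r/r=P-c(F+F_t)$, so \eqref{five} becomes
\begin{equation}\label{cyl}
\begin{aligned}
(\partial_t-1)(\partial_t+2)F+\Delta F+G&=0,\\
\partial_t(\partial_t-3)G+\Delta G-P(G_t-3G)-s^2(F+F_t)G'\qquad&\\
{}+c(\partial_t-4)(K^2)+s^2(K^2)'&=0,\\
(\partial_t-2)(\partial_t+1)K+\Delta K-PK_t-(F+F_t)(s^2K)'&=0 .
\end{aligned}
\end{equation}
The vector field $s^2\partial_c$ is smooth on $\Ss^4$, so this is a semilinear
elliptic system with smooth coefficients on $\R\times\Ss^4$. Rescaling $u$
translates $V$ in $t$.

The correspondence between $u$ and $(\theta,V)$ is linear, and it is
continuous in both directions for smooth convergence on shells. One direction
is \eqref{rep}. In the other, $s^2F=\int_c^1(P-\theta e^{-t})\,dc$, and each
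component of $V$ is obtained by dividing a smooth function of $(t,c)$ which
vanishes at $c=\pm1$ by $s^2$.

\subsection{Landau solutions}

For $-1<a<1$ define
\begin{equation}\label{coeffs}
\chi=\frac1{1-ac},\qquad \varphi=2a\chi,\qquad w=2(1-a^2)\chi^2,\qquad
\sigma=2a^2s^2\chi^2 .
\end{equation}
Since $\sigma+w=2(1+ac)\chi$, we have
\begin{equation}\label{ids}
\chi'=\tfrac12\varphi\chi,\qquad s^2\varphi^2=2\sigma,\qquad
\sigma+w+2=4\chi,\qquad \sigma+w-2=2c\varphi .
\end{equation}
Let $\mathcal H=\Delta-s^2\varphi\,\partial_c$. From
$(\chi^j)'=\frac j2\varphi\chi^j$, $(\chi^j)''=\frac{j(j+1)}4\varphi^2\chi^j$
and \eqref{ids} we obtain the operator identity
\begin{equation}\label{conj}
\chi^{-j}\mathcal H\chi^j=\Delta+(j-1)s^2\varphi\,\partial_c
+\frac{j(j-3)}2\sigma-j(w-2).
\end{equation}
The Landau solution $U_a$ corresponds to
$$\theta=0,\qquad V_a=(\varphi,\ w\varphi,\ 0),\qquad P=-(s^2\varphi)'=w-2 .$$

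\subsection{Linearization of the system \eqref{cyl}}

If $V=V_a+W$, then \eqref{cyl} takes the form
\begin{equation}\label{pert}
L_aW+\mathcal B(W,W)+\theta e^{-t}\mathcal SV=0 .
\end{equation}
Here $\mathcal B$ is bilinear in its arguments and their first derivatives,
$\mathcal SV=(0,3G-G_t,-K_t)$, and $L_a$ is the linearized operator. All three
have smooth coefficients independent of $t$. We call a solution of $L_aW=0$ a
{\bf Jacobi field}.

For $\mu\in\C$ we abbreviate
$$\nu=\mu+1,\qquad \lambda=(1-\mu)(2+\mu)=2+\nu(1-\nu),\qquad
\mathcal P=\mathcal H+(\mu-3)(\mu+2-w).$$
Let $f,g,k$ be functions of $c$. Using $s^2(w\varphi)'=3w\sigma$ and
\eqref{ids}, we find that
$L_a\big(e^{\mu t}(f,g,k)\big)=e^{\mu t}(E_1,E_2,E_3)$, where
\begin{equation}\label{pencil}
\begin{aligned}
E_1&=(\Delta-\lambda)f+g,\\
E_2&=\mathcal Pg-3w\left[s^2\varphi f'+(\mu\sigma-w+2)f\right],\\
E_3&=\mathcal Hk+(\sigma+w-2-\lambda-\mu w)k .
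\end{aligned}
\end{equation}

\subsection{Integral identities}

The two vector fields in \eqref{fluxes} are divergence free, which is why
$\theta$ and $\mathcal F$ do not depend on $\rho$. Under rescaling,
$\mathcal F(u_\ell)=\mathcal F(u)$ and $\theta(u_\ell)=\theta(u)/\ell$. On the
unit sphere $\int pn_3=\frac12\int\nabla p\cdot\nabla_{\Ss^2}n_3$, and
\eqref{ns} expresses $\nabla p$ in terms of $u$. We may therefore regard
$\mathcal F$ as the sum of a linear and a quadratic functional of $u$, both
continuous for the $C^2$ norm near the unit sphere. Since
$\mathcal F(U_a)=\beta(a)$,
\begin{equation}\label{transversal}
d\mathcal F_{U_a}(\partial_aU_a)=\beta'(a)>0 .
\end{equation}

\subsection{A priori estimates}

We use the following interior estimate, which needs no assumption on the
pressure; see \cite{ST}.

\begin{lemma}\label{apriori_lemma}
Let $u$ solve \eqref{ns} with $|u|\le M$ in an open set. On each compact
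subset, $|\nabla^ju|$ is bounded in terms of $j$, $M$ and the two sets. The
same holds for bounded solutions of the linearization about a given smooth
flow.
\end{lemma}

After rescaling, \eqref{bound} therefore implies
$|\nabla^ju|\le C(j,M)|x|^{-1-j}$ away from the boundary of the domain. In
particular $|\mathcal F(u)|\le C(M)$, and all derivatives of $V$ are bounded.

\section{Linear analysis}\label{lin_sec}

\subsection{Definitions}

Write $L_a(\mu)$ for the operator $(f,g,k)\mapsto(E_1,E_2,E_3)$ from
$H^2(\Ss^4)^3$ to $L^2(\Ss^4)^3$. It is Fredholm of index zero, polynomial in
$\mu$ and continuous in $a$. It is the direct sum of a {\bf meridional part}
$(f,g)\mapsto(E_1,E_2)$ and a {\bf swirl part} $k\mapsto E_3$.

\begin{defn}
Let $T(\mu)$ be $L_a(\mu)$ or one of its two parts. We call $\mu_0$ an
{\bf indicial root} of $T$ if $T(\mu_0)$ has a kernel. The root is
{\bf simple} if the kernel is spanned by one element $X_0$ and the equation
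$T(\mu_0)X_1+\partial_\mu T(\mu_0)X_0=0$ has no solution.
\end{defn}

A root $\mu$ corresponds to a velocity field of degree $\mu-1$. Elements of the
kernel, and any solution $X_1$, are smooth by elliptic regularity. At a simple
root $T(\mu)^{-1}$ has a simple pole. Roots and their simplicity are unchanged
if we multiply $T(\mu)$ on either side by invertible operators holomorphic in
$\mu$.

\subsection{Two changes of unknown}

\begin{lemma}\label{change_lemma}
Set $g=3wf+\chi Y$. The meridional system $E_1=E_2=0$ is equivalent to
\begin{align}
\left[2-\Delta-3w+\nu(1-\nu)\right]f&=\chi Y,\label{A1}\\
\left[2-\Delta+\sigma+\nu(3-\nu+w)\right]Y&=-12\nu wf .\label{A2}
\end{align}
Set further $q=\chi^{-2}Y$ and $h=Y+4\nu f$. For $\mu\ne-1$ the system is also
equivalent to
\begin{align}
-\chi^{-4}s^{-2}(\chi^4s^4q')'+\mu(1-\mu+w)q&=-6(1-a^2)h,\label{B1}\\
(\lambda-\Delta)h&=2a^2\mu\,s^2\chi^4q .\label{B2}
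\end{align}
Both equivalences preserve simplicity of roots.
\end{lemma}

\begin{proof}
The equation $E_1=0$ is \eqref{A1}. By \eqref{conj} with $j=2$,
$$\mathcal P(wf)=w\left[\Delta f+s^2\varphi f'-(\sigma+2w-4)f
+(\mu-3)(\mu+2-w)f\right].$$
Hence all derivatives of $f$ cancel in $E_2-3wE_1$. The coefficient of $3wf$ in
that expression is
$$-(\sigma+2w-4)+(\mu-3)(\mu+2-w)-(\mu\sigma-w+2)+\lambda-3w
=-\nu(\sigma+w+2),$$
which equals $-4\nu\chi$. Thus
\begin{equation}\label{key}
E_2-3wE_1=\mathcal P(\chi Y)-3w\chi(Y+4\nu f).
\end{equation}
By \eqref{conj} with $j=1$ and $j=3$,
\begin{align*}
\chi^{-1}\mathcal P\chi&=\Delta-2-\sigma+3w-\nu(3-\nu+w),\\
\chi^{-3}\mathcal P\chi^3&=\Delta+2s^2\varphi\,\partial_c-\mu(1-\mu+w).
\end{align*}
The first formula shows that the vanishing of \eqref{key} is \eqref{A2}. The
second shows that it is also \eqref{B1}, because
$\Delta q+2s^2\varphi q'=\chi^{-4}s^{-2}(\chi^4s^4q')'$.

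Next write \eqref{A2}, and $4\nu$ times \eqref{A1}, as
\begin{align*}
(\lambda-\Delta)Y&=-[\sigma+\nu(w+2)]Y-12\nu wf,\\
(\lambda-\Delta)(4\nu f)&=\nu(\sigma+w+2)Y+12\nu wf .
\end{align*}
Their sum is $(\lambda-\Delta)h=\mu\sigma Y$, which is \eqref{B2}. At each step
we multiplied the unknowns or the equations by a matrix of smooth functions,
polynomial in $\mu$. These matrices are invertible, provided $\nu\neq0$ for the
second system.
\end{proof}

\begin{rmk}
These unknowns have a nonlinear origin. For $a\ne0$ the Landau function
$\phi=2a/(\rho-az)$ solves two second order equations in $\R^5$,
$$-\Delta_5\phi=\frac{1-a^2}{2a^2}\phi^3,\qquad
-\Delta_5(\phi^3)+\frac32\partial_z(\phi^4)=0 .$$
Up to nonvanishing factors, $Y$ and $h$ measure the first order failure of
these equations. The term $-\Delta_5(\phi^3)$ has the sign of the scalar
curvature of $\phi^4|dx|^2$ when $\phi>0$. This is the curvature assumed
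positive in \cite{Rat}.
\end{rmk}

\subsection{Low modes}

Three solutions of \eqref{pencil} are explicit. Differentiating $V_a$ in $a$
gives the Jacobi field $\partial_aV_a$, with $\mu=0$ and $f=2\chi^2$.

Differentiating $-\Delta_5\phi=\frac{1-a^2}{2a^2}\phi^3$ in $z$ gives
\begin{equation}\label{f0}
(2-\Delta-3w)f_0=0,\qquad f_0=\chi^2(c-a),
\end{equation}
and this persists at $a=0$ by continuity. So $(f,Y)=(f_0,0)$ solves
\eqref{A1}--\eqref{A2} with $\mu=-1$. Its velocity field is $-\frac12D_a$.

Finally, put $k=\chi Z$. By \eqref{conj} with $j=1$, the equation $E_3=0$ reads
\begin{equation}\label{swirl}
(\lambda-\Delta+\mu w)Z=0,\qquad\text{equivalently}\qquad
(2-\Delta-w)Z+\nu(w-\mu)Z=0 .
\end{equation}
Since $(2-\Delta-w)\chi=0$, the function $Z=\chi$ is a solution with $\mu=-1$.
Its velocity field is $R_a$.

\subsection{Indicial roots}

The next proposition says that there are no other modes in a fixed strip.

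\begin{prop}\label{roots_prop}
Let $-1<a<1$. In the strip $-1\le\re\mu\le\frac35$, the indicial roots of the
meridional part are $0$ and $-1$, and the only indicial root of the swirl part
is $-1$. All three are simple.
\end{prop}

We prove this in four lemmas.

\begin{lemma}\label{right_lemma}
The only meridional root with $0\le\re\mu\le\frac35$ is $\mu=0$, and it is
simple.
\end{lemma}

\begin{proof}
Let $(q,h)$ solve \eqref{B1}--\eqref{B2}. In this proof all integrals are over
$[-1,1]$ with respect to $dc$. Multiply \eqref{B1} by
$2a^2\bar\mu\,s^2\chi^4\bar q$, which by \eqref{B2} is the conjugate of
$(\lambda-\Delta)h$, and integrate. The result is
\begin{equation}\label{energy1}
2a^2I+6(1-a^2)\int h\,\overline{(\lambda-\Delta)h}=0,
\end{equation}
where
$$I=\bar\mu\int\chi^4s^4|q'|^2+|\mu|^2\int(1-\mu+w)\chi^4s^2|q|^2 .$$
In our range $\re I\ge0$. Since $\Delta h=(s^2h')'-2ch'$, integration by parts
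gives
$$\re\int h\,\overline{(\lambda-\Delta)h}
=\int s^2|h'|^2+|h(1)|^2+|h(-1)|^2+(\re\lambda-1)\int|h|^2 .$$
Moreover $\re\lambda=2-\re\mu-(\re\mu)^2+(\im\mu)^2\ge\frac{26}{25}$. The real
part of \eqref{energy1} therefore forces $h=0$.

Now \eqref{B1} is homogeneous, so $I=0$, also when $a=0$. If $\mu\ne0$ this
gives $q=0$. If $\mu=0$ then \eqref{B1} says that $q$ is constant. Thus $0$ is
the only root, and its kernel is spanned by $(q,h)=(1,0)$.

If this root were not simple there would be $q_1,h_1$, which we may take real,
with
$$-\chi^{-4}s^{-2}(\chi^4s^4q_1')'+1+w=-6(1-a^2)h_1,\qquad
(2-\Delta)h_1=2a^2s^2\chi^4 .$$
The maximum principle on $\Ss^4$ gives $h_1\ge0$. Integrating the first
equation against $\chi^4s^2$ makes the left side positive and the right side
nonpositive, a contradiction.
\end{proof}

\begin{lemma}\label{left_lemma}
The only meridional root with $\re\mu=-1$ is $\mu=-1$, and it is simple.
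\end{lemma}

\begin{proof}
Let $B=2-\Delta-3w$ and $N=2-\Delta+\sigma$. If $Y=\chi^{1/2}\widetilde Y$ then
$$\re\big(\nabla Y\cdot\nabla(\chi^{-1}\bar Y)\big)
=|\nabla\widetilde Y|^2-\tfrac14|\nabla\log\chi|^2|\widetilde Y|^2 ,$$
and $|\nabla\log\chi|^2=\sigma/2$ by \eqref{ids}. Hence, for every smooth $Y$,
\begin{equation}\label{accretive}
\re\langle\chi^{-1}Y,NY\rangle=\|\nabla\widetilde Y\|^2
+\big\langle(2+\tfrac78\sigma)\widetilde Y,\widetilde Y\big\rangle
\ge2\|\widetilde Y\|^2 .
\end{equation}

Let $(f,Y)$ solve \eqref{A1}--\eqref{A2} with $\nu=i\xi$ and $\xi\in\R$. Pair
\eqref{A1} with $\nu f$, and substitute for $\nu f$ on the right using
\eqref{A2}:
$$\bar\nu\langle Bf,f\rangle+\xi^2(1-\nu)\|f\|^2
=-\frac{\big\langle\chi^{-1}Y,\,NY+\nu(3-\nu+w)Y\big\rangle}{24(1-a^2)} .$$
The first term is purely imaginary because $B$ is symmetric. Taking real parts
and using \eqref{accretive},
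$$\xi^2\|f\|^2+\frac{2+\xi^2}{24(1-a^2)}\|\widetilde Y\|^2\le0 .$$
So $Y=0$, and $f=0$ unless $\xi=0$. When $\xi=0$ we have $Bf=0$. Then the
Wronskian $s^4(ff_0'-f'f_0)$ is constant and vanishes at $c=1$, so $f$ is a
multiple of $f_0$.

If the root were not simple there would be real $f_1,Y_1$ with
$Bf_1+f_0=\chi Y_1$ and $NY_1=-12wf_0$. Pairing the first equation with $f_0$
gives
$$\|f_0\|^2=\langle\chi Y_1,f_0\rangle
=-\frac{\langle\chi^{-1}Y_1,NY_1\rangle}{24(1-a^2)}\le0,$$
which is absurd.
\end{proof}

\begin{lemma}\label{middle_lemma}
There is no meridional root with $-1<\re\mu<0$.
\end{lemma}

\begin{proof}
First let $\re\mu$ be bounded, let $a$ lie in a compact subset of $(-1,1)$, and
let $\xi=\im\mu$ be large in absolute value. Pairing \eqref{A1} with $f$ and
\eqref{A2} with $Y$, and taking real parts, gives
$$\|f\|\le C\xi^{-2}\|Y\|,\qquad \|Y\|\le C|\xi|^{-1}\|f\| .$$
So the roots in any vertical strip are bounded, locally uniformly in $a$. By
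the analytic Fredholm theorem there are finitely many of them.

Let $n(a)$ be the number of roots in $-1<\re\mu<0$, counted with algebraic
multiplicity. We use the theorem of Gohberg and Sigal \cite{GS}: if a
holomorphic Fredholm family is invertible on a contour, then the total
multiplicity of its roots inside is unchanged by holomorphic perturbations
which are small on the contour.

Fix $a_0$. By Lemmas \ref{right_lemma} and \ref{left_lemma}, the roots in the
closed strip are the simple roots $0$ and $-1$ together with the interior
roots. Surround each by a small disc containing no other root, with the
interior discs inside the open strip. For $a$ near $a_0$, every root in the
closed strip lies in one of these discs, and each disc carries the same
multiplicity as before. The discs about $0$ and $-1$ have multiplicity one,
and their centers are still roots, so they contain no other root. Thus $n$ is
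locally constant.

For $a=0$ the equations are $(\lambda-\Delta)f=g$ and
$\Delta g+\mu(\mu-3)g=0$. The eigenvalues of $-\Delta$ are $j(j+3)$ for
$j=0,1,\dots$, so the roots are the integers $j+1$, $-j-2$, $j+3$ and $-j$.
Hence $n(a)=n(0)=0$.
\end{proof}

\begin{lemma}\label{swirl_lemma}
The only swirl root with $-1\le\re\mu\le\frac35$ is $\mu=-1$, and it is simple.
\end{lemma}

On the imaginary axis this is essentially the result of \cite{KT}.

\begin{proof}
If $0\le\re\mu\le\frac35$ then $\re(\lambda+\mu w)>0$, and the first form of
\eqref{swirl} gives $Z=0$.

The operator $2-\Delta-w$ annihilates the positive function $\chi$, so it is
nonnegative and $\chi$ spans its kernel. If $-1\le\re\mu\le0$ and $\nu\ne0$,
the second form of \eqref{swirl} gives
$$\re(1/\nu)\,\langle(2-\Delta-w)Z,Z\rangle+\langle(w-\re\mu)Z,Z\rangle=0,$$
so again $Z=0$. Finally, the equation $(2-\Delta-w)Z_1+(1+w)\chi=0$ has no
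solution, as one sees by pairing it with $\chi$.
\end{proof}

This completes the proof of Proposition \ref{roots_prop}.

\subsection{Mapping properties of the linearized operator}

Let $H^j_\gamma=e^{\gamma t}H^j(\R\times\Ss^4)$. The operator $L_a$ is
translation invariant with principal part $\partial_t^2+\Delta$, so the
classical theory of elliptic operators on cylinders \cite{AN,Kd} applies. We
use the following statements, whose proofs by the Fourier--Laplace transform
respect the subspace of zonal functions.

\begin{enumerate}
\item[(i)] Each vertical strip contains finitely many indicial roots.
\item[(ii)] If no root has real part $\gamma$, then
$L_a:H^{j+2}_\gamma\to H^j_\gamma$ has a bounded inverse $\mathcal G_\gamma$
for each $j\ge0$.
\item[(iii)] If $\gamma_1<\gamma_2$ are two such weights and
$X\in H^j_{\gamma_1}\cap H^j_{\gamma_2}$, then
$\mathcal G_{\gamma_2}X-\mathcal G_{\gamma_1}X$ is the sum of the residues of
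$e^{\mu t}L_a(\mu)^{-1}\widehat X(\mu)$ in $\gamma_1<\re\mu<\gamma_2$. Here
$\widehat X(\mu)=\int e^{-\mu t}X\,dt$.
\end{enumerate}
At a simple pole $\mu_0$ of $L_a(\mu)^{-1}$, the residue in (iii) belongs to
$e^{\mu_0t}\ker L_a(\mu_0)$.

\begin{cor}\label{liouville_cor}
A Jacobi field $W$ on $\R\times\Ss^4$ with $|W|\le Ce^{\frac35|t|}$ is a
multiple of $\partial_aV_a$.
\end{cor}

\begin{proof}
By Proposition \ref{roots_prop} and (i) there is $\gamma>\frac35$ such that $0$
is the only root with $|\re\mu|\le\gamma$. Let $\eta(t)$ be smooth, equal to
$0$ for $t\le0$ and to $1$ for $t\ge1$. Interior estimates give
$\eta W\in H^2_\gamma$ and $(1-\eta)W\in H^2_{-\gamma}$. The function
$X=L_a(\eta W)=-L_a((1-\eta)W)$ has compact support, so
$W=\mathcal G_\gamma X-\mathcal G_{-\gamma}X$. Now apply (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg_thm}]
The flux of $v$ through $|x|=\rho$ is constant and $\mathcal O(\rho)$, so it is
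zero. By Lemma \ref{apriori_lemma}, $v$ corresponds under \eqref{rep} to a
bounded Jacobi field. Corollary \ref{liouville_cor} applies.
\end{proof}

\section{Simple convergence to a Landau solution}\label{simple_sec}

We now run the slide-back argument of \cite{KMPS,Rat}. As there, the conserved
integral is used twice: it identifies the limit of the solutions, and it rules
out the Jacobi field which changes the parameter.

\begin{prop}\label{decay_prop}
For every $M$ there is $\epsilon>0$ with the following property. Let
$T^-\le T^+$, let $u$ be an axisymmetric solution satisfying \eqref{hyp} for
$T^--1<t<T^++1$, and let $\beta(a)=\mathcal F(u)$. Then
\begin{equation}\label{decay}
|V-V_a|\le m(t):=e^{-\frac35(t-T^-)}+e^{-\frac35(T^+-t)}
\qquad\text{for }T^-\le t\le T^+ .
\end{equation}
Moreover $|\nabla^j(V-V_a)|\le C(j,M)\,m(t)$ for $T^-+1\le t\le T^+-1$.
\end{prop}

\begin{proof}
Suppose \eqref{decay} fails for solutions $u_i$ with $\epsilon_i\to0$. Denote
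the associated objects by $T_i^\pm$, $m_i$, $a_i$, $\theta_i$ and $V_i$, and
let $W_i=V_i-V_{a_i}$. Since $|\mathcal F(u_i)|\le C(M)$, we may assume that
$a_i\to a\in(-1,1)$.

We first identify the limits of the solutions. Take any
$\tau_i\in[T_i^-,T_i^+]$ and rescale $u_i$ by $\ell=e^{\tau_i}$. By Lemma
\ref{apriori_lemma} a subsequence converges smoothly on compact subsets of the
shell $|t|<1$, to a solution with $\bar u+x\cdot\nabla\bar u=0$. This limit
extends by homogeneity to an axisymmetric solution on $\R^3\setminus\{0\}$. By
\v{S}ver\'ak's theorem it is one of the solutions \eqref{landau}. Its force is
$\beta(a)$, so $\bar u=U_a$, and in particular its mass flux is zero. Since the
$\tau_i$ were arbitrary,
\begin{equation}\label{small}
\sup_{[T_i^-,T_i^+]\times\Ss^4}|\nabla^jW_i|\to0\quad\text{for each }j,
\qquad \theta_ie^{-T_i^-}\to0 .
\end{equation}

Next we extract a Jacobi field. Let $|W_i|/m_i$ attain its maximum over
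$[T_i^-,T_i^+]\times\Ss^4$ at $(t_i,c_i)$, and put $n_i=|W_i(t_i,c_i)|$. By
assumption $m_i(t_i)<n_i$, and $n_i\to0$ by \eqref{small}. Hence
$t_i-T_i^-\to\infty$ and $T_i^+-t_i\to\infty$. After rescaling we may assume
$t_i=0$. Since $m_i(t)\le e^{\frac35|t|}m_i(0)$, the functions
$\widetilde W_i=W_i/n_i$ satisfy
$$|\widetilde W_i|\le e^{\frac35|t|},\qquad |\widetilde W_i(0,c_i)|=1 .$$
The mass flux is negligible at this scale, because
$$|\theta_i|=|\theta_i|e^{-T_i^-}e^{T_i^-}
\le|\theta_i|e^{-T_i^-}m_i(0)=o(n_i).$$
By \eqref{pert},
$$L_{a_i}\widetilde W_i+\mathcal B(W_i,\widetilde W_i)
=-\frac{\theta_i}{n_i}e^{-t}\mathcal SV_i .$$
This is a linear elliptic system for $\widetilde W_i$. By \eqref{small} its
coefficients converge to those of $L_a$ and its right side tends to zero,
smoothly on compact sets. A subsequence of $\widetilde W_i$ therefore converges
smoothly on compact sets to a nonzero Jacobi field bounded by
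$e^{\frac35|t|}$. By Corollary \ref{liouville_cor} the limit is
$b\,\partial_aV_a$ with $b\neq0$.

Finally we use the force. By \eqref{rep} and $\theta_i=o(n_i)$, we have
$(u_i-U_{a_i})/n_i\to b\,\partial_aU_a$ smoothly near the unit sphere.
Therefore
$$0=\frac{\mathcal F(u_i)-\mathcal F(U_{a_i})}{n_i}\longrightarrow b\,\beta'(a),$$
which contradicts \eqref{transversal}. This proves \eqref{decay}.

For the derivatives, read \eqref{pert} as a linear system for $W=V-V_a$. All
derivatives of its coefficients are bounded in terms of $M$, and \eqref{bound}
gives $|\theta|e^{-t}\le Me^{-(t-T^-)}\le Mm(t)$. Interior Schauder estimates
finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm} (a) and (b)]
In both cases $|\theta(u)|\le M\rho$ for all small $\rho$, so $\theta(u)=0$.
For (a), let $T^-\to-\infty$ and $T^+\to\infty$ in \eqref{decay} to get
$V=V_a$. For (b), fix $T^+=\log\rho_0-1$ and let $T^-\to-\infty$. Then $V-V_a$
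and all its derivatives are $\mathcal O(e^{\frac35t})$ as $t\to-\infty$, and
the claim follows from \eqref{rep}.
\end{proof}

\section{Refined asymptotics}\label{refined_sec}

Fix $a$. By Proposition \ref{roots_prop} and (i) there is
$\delta\in(0,\frac15)$ such that $-1$ is the only indicial root with
$-1-\delta\le\re\mu\le-\frac12$. At this root $L_a(\mu)^{-1}$ has a simple
pole, and the velocity fields associated to $e^{-t}\ker L_a(-1)$ are the
combinations of $D_a$ and $R_a$.

The mass flux forces \eqref{pert} exactly at the rate $e^{-t}$. To account for
it we define the real function
$$W_*=-\operatorname*{Res}_{\mu=-1}
\frac{e^{\mu t}}{\mu+1}L_a(\mu)^{-1}\mathcal SV_a,
\qquad\text{so that}\qquad L_aW_*=-e^{-t}\mathcal SV_a .$$
It has the form $e^{-t}(tW_1+W_2)$, where $W_1$ and $W_2$ depend only on $c$
and $W_1\in\ker L_a(-1)$. Since $\mathcal SV_a=(0,3w\varphi,0)$ has no swirl
component, neither does $W_1$. Thus the velocity field which \eqref{rep}
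assigns to $W_*$ with unit flux has the form
$$\kappa_a\log|x|\,D_a+S_a,$$
with $S_a$ homogeneous of degree $-2$. This defines $\kappa_a$ and $S_a$.

\begin{proof}[Proof of Theorem \ref{main_thm} (c)]
Fix $T^-=\log\rho_0+1$ and let $T^+\to\infty$ in Proposition \ref{decay_prop}.
Then $W=V-V_a$ and its derivatives are $\mathcal O(e^{-\frac35t})$. By
\eqref{pert},
$$L_a(W-\theta W_*)=-\mathcal B(W,W)-\theta e^{-t}\mathcal SW
=\mathcal O(e^{-\frac65t}),$$
with the same bound for all derivatives. Let $\eta_T(t)=\eta(t-T)$ with
$T=T^-+1$, and put
$$\widetilde W=\eta_T(W-\theta W_*),\qquad X=L_a\widetilde W .$$
For every $j$ we have $\widetilde W\in H^{j+2}_{-1/2}$ and
$X\in H^j_{-1/2}\cap H^j_{-1-\delta}$. By (ii) and (iii),
$$\widetilde W=\mathcal G_{-1/2}X=e^{-t}W_0+\mathcal G_{-1-\delta}X,
\qquad W_0\in\ker L_a(-1).$$
By Sobolev embedding, the last term and its derivatives are
$\mathcal O(e^{-(1+\delta)t})$. Returning to velocities through \eqref{rep}
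gives \eqref{expansion}.
\end{proof}

We close by showing that the parameters in the expansion are free.

\begin{prop}\label{sharp_prop}
Given $a\in(-1,1)$ and $b_1,b_2,\theta\in\R$, there is a smooth axisymmetric
solution of \eqref{ns} outside some ball with mass flux $\theta$ and expansion
\eqref{expansion}.
\end{prop}

\begin{proof}
Let $e^{-t}W_0$ be the Jacobi field with velocity $b_1D_a+b_2R_a$, and put
$\overline W=e^{-t}W_0+\theta W_*$. This function and its derivatives are
$\mathcal O(te^{-t})$ as $t\to\infty$. Fix $j\ge4$, so that $H^j$ is an algebra
on the five dimensional cylinder, and consider the map
$$X\longmapsto-\mathcal G_{-1-\delta}\Big(\eta_T\big[
\mathcal B(\overline W+X,\overline W+X)
+\theta e^{-t}\mathcal S(\overline W+X)\big]\Big)$$
on the unit ball of $H^{j+2}_{-1-\delta}$. Its value at $0$ has norm
$\mathcal O(T^2e^{-(1-\delta)T})$, and its Lipschitz constant is
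$\mathcal O(Te^{-T})$. So it has a fixed point $X$ when $T$ is large. Then
$W=\overline W+X$ solves \eqref{pert} for $t>T+1$, and it is smooth there by
elliptic regularity. The associated velocity field is the required solution.
\end{proof}

\end{document}
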